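# The Quantized Constrained MKP Bracket and All Its Free Field Realizations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** We study Liu's Miura map for the second bracket of the constrained modified KP hierarchy at the quantum level and prove a converse. For every order of the Lax operator and every $\hbar\neq0$, we determine all weight-preserving realizations by finitely many free bosons. Each one is a factorization of the Lax operator into explicit blocks. Liu's factorization is the unique realization with the least number of fields, except at finitely many values $\hbar=k(k+1)$, where fewer fields suffice. The reduced hierarchy is also covered.

This paper determines the Miura-type maps for the quantized second Hamiltonian structure of the constrained modified KP hierarchy (cMKP). We prove that a realization by any finite number of free bosons must come from a factorization of the Lax operator, and we list the possible factors.

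By the Kupershmidt–Wilson theorem [1], splitting a differential operator into first order factors makes the second Gelfand–Dickey bracket constant. Liu [2], and independently Shaw and Tu [3], proved the analogue for the second cMKP bracket of Oevel and Strampp [4]. Inverse factors are treated in [3,5,6]. The quantum Miura map is due to Fateev and Lukyanov [7]. Realizations of $W_N$ with arbitrarily many bosons were built by Romans [8], Lu and Pope [9] and Watts [10]. Miura operators with other exponents were introduced by Procházka and Rapčák [11].

Much less is known about whether other realizations exist. For $W_3$, Romans related the problem to Jordan algebras, and Mohammedi [12] and Figueroa-O'Farrill [13] excluded the four sporadic algebras case by case. Litvinov and Spodyneiko [14] studied the classification of algebras that have a spin 3 current and commute with a basis of exponential screening operators. We assume no screening operators. The existence half of Theorem 1 below assembles the constructions of [7–11]. Its completeness half, for arbitrary order, is new to our knowledge.

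The cMKP Lax operator is
$$\mathcal L=\partial^n+v_{n-1}\partial^{n-1}+\dots+v_0+\partial^{-1}v_{-1},\qquad n\ge1. \tag{1}$$
Put $N=n+1$. Liu's theorem states that the factorization
$$L=\partial\mathcal L=\partial^N+u_1\partial^{N-1}+\dots+u_N=(\partial-w_N)\cdots(\partial-w_1) \tag{2}$$
carries the Hamiltonian operator $(1-\delta_{ij})\partial$ to the second bracket.

Fix a complex number $\hbar\ne0$. Let $V$ be a finite-dimensional complex space with a nondegenerate symmetric form. We write $\mathcal H(V)$ for the vertex algebra of a $V$-valued free field $\phi$, with
$$(\xi,\phi(z))\,(\eta,\phi(0))\sim\hbar(\xi,\eta)z^{-2}.$$
Its elements are differential polynomials in $\phi$, with free field normal ordering understood, and $\phi^{(m)}$ has weight $m+1$. Juxtaposition means the commutative product of polynomials. The coefficient of $z^{-m-1}$ in $a(z)b(0)$ is written $a_{(m)}b$.

Let $\mathcal W_N^\gamma$ be the vertex algebra generated by the $u_j$ of (2) when
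$$w_i(z)w_j(0)\sim\hbar(\delta_{ij}-\gamma)z^{-2},\qquad \gamma N\ne1. \tag{3}$$
With $J=-u_1=\sum w_i$ we have
$$L=\sum_{j=0}^N u_j^\circ\,(\partial-J/N)^{N-j}, \tag{4}$$
where $u_j^\circ$ is $u_j$ with each $w_i$ replaced by $w_i-J/N$. The $u_j^\circ$ commute with $J$, and their operator products do not involve $\gamma$. By [7], proved for all levels in [15], $u_2^\circ,\dots,u_N^\circ$ freely generate the $W$ algebra $\mathcal W_N^\circ$ of $sl_N$, with central charge $(N-1)(1-N(N+1)/\hbar)$.

Hence $\mathcal W_N^\gamma=\mathcal W_N^\circ\otimes\langle J\rangle$, and the ordered monomials in the $u_j$ and their derivatives form a basis. For $\gamma=1$, commutators divided by $-\hbar$ tend to Liu's bracket as $\hbar\to0$. So $\mathcal W_{n+1}^1$ quantizes the second cMKP bracket.

A *free field realization* is a weight-preserving homomorphism $\mathcal W_N^\gamma\to\mathcal H(V)$. We call the defining one the *Miura realization*.

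Call a positive integer $k$ *admissible* if $k=1$ or $\hbar=k(k+1)$. For admissible $k$ we define two kinds of *blocks*, each with a free field $w$ as its *centre*. A block of the first kind is $(\partial-w)^k$. A block of the second kind also involves a free field $y$ with $d\ge2$ components, through the Virasoro field
$$t=\tfrac12(y,y)+(\rho,y'),\qquad 12(\rho,\rho)=6k^3+\hbar(d-1). \tag{5}$$
To define it, take a free field $b$ with $b(z)b(0)\sim\frac{\hbar}{2k}z^{-2}$ and write $(\partial+b)^k(\partial-b)^k=\sum\beta_j\partial^{2k-j}$. Lemma 2 shows that the $\beta_j$ are normally ordered polynomials in the Virasoro field $kb^2+k^2b'$ and its derivatives. Substituting $t$ for this field gives the block
$$\sum_{j=0}^{2k}\beta_j(t)\,(\partial-w)^{2k-j}. \tag{6}$$
For $k=1$ it is $(\partial-w)^2-t$.

**Theorem 1.** *Let $\hbar\neq0$. Up to a linear change of fields and the omission of unused fields, the free field realizations of the quantized cMKP algebra $\mathcal W^1_{n+1}$ are exactly the factorizations*
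$$\mathcal L=\partial^{-1}B_q\cdots B_1 \tag{7}$$
*into blocks $B_a$ of orders $n_a$, with $\sum n_a=n+1$. The centres satisfy*
$$w_a(z)w_b(0)\sim\hbar\left(\frac{\delta_{ab}}{n_a}-1\right)z^{-2}, \tag{8}$$
*and the fields $y_a$ of different blocks commute with each other and with all the centres.*

When every block has order one, this is Liu's factorization.

We prove the theorem for every $\gamma$, with $L=B_q\cdots B_1$ and with $-\gamma$ in place of $-1$ in (8). It suffices to treat $\gamma=0$. Indeed, fixing the $u_j^\circ$ and sending $J$ to $\theta J$, where $\theta^2=1-\gamma N$, identifies $\mathcal W_N^\gamma$ with $\mathcal W_N^0$. By (4), this adds $(\theta-1)J/N$ to every centre, where $J=\sum n_aw_a$. That turns $\delta_{ab}/n_a$ into $\delta_{ab}/n_a-\gamma$. From now on $\gamma=0$ and $\mathcal W=\mathcal W_N^0$.

Let $F^m$ be the span of the monomials containing at least $m$ derivatives, and let $\bar a$ be the derivative-free part of $a$. Wick's theorem gives
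$$\overline{a_{(-1)}b}=\bar a\bar b,\qquad \overline{a_{(1)}b}=\hbar(\nabla\bar a,\nabla\bar b),\qquad a_{(0)}b\equiv\hbar\big((\nabla\bar a)',\nabla\bar b\big)\bmod F^2. \tag{9}$$
We will use the following principle.

$(\ast)$ *If an element of $\mathcal W$ lies in $F^m$ in the Miura realization, then it lies in $F^m$ in every realization.*

To see this, expand the element in basis monomials. A monomial with $l$ derivatives lies in $F^l$ in any realization. Modulo $F^{l+1}$ it equals the corresponding monomial in the $\bar u_j$. In the Miura realization the $\bar u_j$ are, up to sign, the elementary symmetric functions, so they and their derivatives are algebraically independent. Hence only monomials with $l\ge m$ occur.

**Lemma 1.** *The algebra $\mathcal W$ is generated by three elements $J,T,W$ with the following property. In any realization, after unused fields are omitted,*
$$J=(e,\phi),\quad T=\tfrac12(\phi,\phi)+(\sigma,\phi'),\quad W=\tfrac13(\phi,\phi\circ\phi)+(\phi,E\phi')+\tfrac13(E^*\sigma,\phi''). \tag{10}$$
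*Here $\circ$ is a commutative product on $V$ with unit $e$, the multiplications $R_\xi=\xi\circ(\cdot)$ are symmetric, and $(e,e)=N$. Moreover $\sigma=-Ae$ and $E=R_\sigma+A$ for a skew operator $A$. In particular, the data $(V,\circ,A)$ determine the realization.*

*Proof.* With $u_j=0$ for $j>N$, put
$$T=\tfrac12u_1^2-u_2+\tfrac{N-1}2u_1',\qquad W=-u_3+u_1u_2-\tfrac13u_1^3-(\tfrac N2-1)T'-\tfrac12JJ'+\mathrm{const}\cdot J''.$$
These lie in $\mathcal W$, because multiplication by a linear field is a $(-1)$-product.

In the Miura realization the quadratic part of $u_3$ is $\sum_{i<j}[(N-j)w_iw_j'+(N-i-1)w_i'w_j]$. This gives (10), apart from the linear term of $W$, with
$$V=\mathbb C^N,\qquad (\xi\circ\eta)_i=\xi_i\eta_i,\qquad A_{ij}=\tfrac12\operatorname{sgn}(i-j).$$

For $T$ as in (10), the operator $\hbar^{-1}T_{(2)}$ is a derivation with $\phi\mapsto-2\sigma$, $\phi'\mapsto2\phi$ and $\phi''\mapsto6\phi'$. Thus
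$$\tfrac13(\phi,\phi\circ\phi)+(\phi,E\phi')+(f,\phi'')\ \longmapsto\ 2\big(\phi,(E-R_\sigma)\phi\big)+(6f-2E^*\sigma,\phi'). \tag{11}$$
In the Miura realization the image of $W$ is a linear element of $\mathcal W$, hence a multiple of $J'$. We choose the constant in $W$ so that $T_{(2)}W=0$. Then (10) holds there, and $J_{(1)}W=2\hbar T$.

Define $S_1=J$, $S_2=2T$, $S_3=3W$, and $S_{m+1}=(m\hbar)^{-1}W_{(1)}S_m$ for $m\ge3$. By (9), $\bar S_m=\sum w_i^m$. By Newton's formulas, for $m\le N$ the element $S_m$ is a nonzero multiple of $u_m$ plus monomials in lower generators. So $J,T,W$ generate $\mathcal W$.

In an arbitrary realization, $T=\frac12(\phi,\Pi\phi)+(\sigma,\phi')$ with $\Pi$ symmetric. The relation $T_{(1)}T=2\hbar T$ gives $\Pi^2=\Pi$. Then $\hbar^{-1}T_{(1)}$ counts the weight carried by the fields in $\operatorname{im}\Pi$. On $\mathcal W$ it is the total weight, so no other fields occur, and we may take $\Pi=1$.

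The cubic part of $W$ defines $\circ$. By (11), $T_{(2)}W=0$ gives $E+E^*=2R_\sigma$ and $f=\frac13E^*\sigma$. The relation $J_{(1)}W=2\hbar T$ says that $e$ is the unit and that $E^*e=2\sigma$, that is, $\sigma=-Ae$. Finally, $J_{(1)}J=\hbar N$ gives $(e,e)=N$. $\Box$

Write $\tau(\xi)=(e,\xi)$, so that $(\xi,\eta)=\tau(\xi\circ\eta)$. Suppose $V$ is a direct sum of ideals $V_a$ with units $e_a$ and $n_a=\tau(e_a)\neq0$, and put $U_a=V_a\cap\ker\tau$. We will meet skew operators of the form
$$Ae_b=\sum_a\alpha_{ab}n_be_a-\rho_b,\qquad A\eta=\frac{(\rho_a,\eta)}{n_a}e_a\quad(\eta\in U_a), \tag{12}$$
where $\alpha_{ab}=-\alpha_{ba}$ and $\rho_a\in U_a$.

**Lemma 2.** *Every product of blocks is a realization. Its algebra is $V=\bigoplus_a(\mathbb Ce_a\oplus U_a)$, where $\phi=\sum(w_ae_a+y_a)$ and*
$$\eta\circ\tilde\eta=(\eta,\tilde\eta)\,e_a/n_a\qquad(\eta,\tilde\eta\in U_a).$$
*Here $U_a=0$ for a block of the first kind. Its operator $A$ is (12) with $\alpha_{ab}=\frac12\operatorname{sgn}(a-b)$.*

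*Proof.* Grouping consecutive factors in (2) embeds $\mathcal W$ in $\bigotimes_a\mathcal W^0_{n_a}$. So a product of realizations in independent fields is a realization. By (10), under this embedding
$$W=\sum_a(W_a+s_aT_a')+\tfrac12\sum_{a>b}(J_aJ_b'-J_bJ_a')+\text{a combination of the }J_a'', \tag{13}$$
with $s_a=\frac12\sum_b\operatorname{sgn}(b-a)n_b$. Thus the algebras of the factors add, and $\alpha_{ab}=\frac12\operatorname{sgn}(a-b)$. It remains to treat single blocks.

Let $k\ge2$ and $\hbar=k(k+1)$. Then $\mathcal W_k^\circ$ has central charge zero and no elements of weight one. Its weight two space is spanned by its conformal vector $\omega$. So the Virasoro modes $\ell_1$ and $\ell_2$ annihilate weights one and two respectively. They generate all $\ell_m$ with $m>0$, so $\ell_m$ annihilates weight $m$.

By skew-symmetry, no mode of any field takes $\omega$ to the vacuum. The ideal generated by $\omega$ is therefore proper. It contains the image of $\ell_0$, hence all positive weights. We may thus set all $u_j^\circ$ with $j>0$ to zero in (4), which gives the block of the first kind.

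For $V=\mathbb Ce\oplus U$ with the stated product and with $A$ as in (12), formula (10) becomes
$$T=\frac{J^2}{2N}+t,\qquad W=\frac{J^3}{3N^2}+\frac2NJt,\qquad t=\tfrac12(y,y)+(\rho,y'). \tag{14}$$
The realization $(\partial-w+b)^k(\partial-w-b)^k$ has this form, with $N=2k$, $\dim U=1$ and $t=kb^2+k^2b'$. By Lemma 1, its image is generated by $J$ and this $t$. This proves the assertion about the $\beta_j$.

The derivatives of $b^2$ are algebraically independent, so $t/\hbar$ generates the universal Virasoro algebra, with central charge $1-6k^3/\hbar$. We may replace $t$ by any Virasoro field with the same central charge. The condition $d-12(\rho,\rho)/\hbar=1-6k^3/\hbar$ is (5). Formula (14) is preserved by the substitution and identifies the data. $\Box$

We now fix an arbitrary realization and show that its data are those of Lemma 2. Following the idea of Romans [8], we begin with the product.

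**Lemma 3.** *$V$ is a semisimple Jordan algebra. For $p\in V$, the numbers $\tau(p^m)$, $m\ge1$, are the power sums of the roots of $\chi_p(\zeta)=\zeta^N+\sum_j\bar u_j(p)\zeta^{N-j}$.*

*Proof.* Write $\phi^{m+1}=\phi\circ\phi^m$. By (9), $\bar S_4=(\phi^2,\phi^2)$ and $\nabla\bar S_4=4\phi^3$. In the Miura realization,
$$W_{(0)}S_4-\tfrac85\hbar S_5'\in F^2.$$
By $(\ast)$ and (9), we get $5(\phi^4,\phi')=\bar S_5'$ in our realization. Thus $\phi^4$ is a gradient, and its Jacobian
$$R_{\phi^3}+R_\phi R_{\phi^2}+2R_\phi^3$$
is symmetric. This means $[R_\phi,R_{\phi^2}]=0$, which is the Jordan identity.

Now $\nabla\tau(\phi^m)=m\phi^{m-1}$, so $\bar S_m=\tau(\phi^m)$ by induction. Newton's formulas hold modulo $F^1$ by $(\ast)$, which proves the second assertion.

If $p$ is nilpotent, these power sums vanish for large $m$. Then all the roots are zero, and $\tau(p)=0$. A nil ideal is therefore orthogonal to $V$, so it is zero. $\Box$

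We recall the structure of semisimple complex Jordan algebras [16,17].

- $V$ is an orthogonal sum of simple ideals $V_a$. A *frame* is a decomposition $e=\sum c_i$ into orthogonal primitive idempotents. The number $m_a$ of these in $V_a$ is the rank of $V_a$.
- A frame gives the orthogonal Peirce decomposition $V=\bigoplus_{i\le j}V_{ij}$, with $V_{ii}=\mathbb Cc_i$. Multiplication by $\sum p_ic_i$ acts on $V_{ij}$ as $p_{ij}=(p_i+p_j)/2$. We write $\Pi_{ij}$ for the projections.
- For $i\ne j$, the number $\nu_{ij}=\dim V_{ij}$ is zero if $c_i,c_j$ lie in different ideals. Within $V_a$ it is a constant $\nu_a>0$.
- On $V_a$, $\tau$ is a multiple of the trace. So $k_i=\tau(c_i)$ is a nonzero constant $k_a$ there, and $n_a=m_ak_a$.
- The simple algebras of rank one and two are the summands in Lemma 2, with $U_a=0$ and $\dim U_a\ge2$ respectively. In rank two the frames are $(e_a\pm\eta)/2$ with $\eta\in U_a$ and $\eta^2=e_a$, and $V_{12}=U_a\cap\eta^\perp$.

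Apply the last fact to the subalgebras $V_{ii}+V_{ij}+V_{jj}$ with $\nu_{ij}>0$. It shows that $c_i-c_j$ is off-diagonal for another frame, which differs only in $c_i$ and $c_j$. It also shows that, as the frame varies, the $c_i$ span $V$ and the off-diagonal spaces in $V_a$ span $U_a$.

By Lemma 3, the $k_i$ are positive integers, and $\chi_p=\prod(\zeta-p_i)^{k_i}$ for $p=\sum p_ic_i$.

To find $A$ we compare Fock modules with Verma modules. Expand $\phi(z)=\sum\phi_mz^{-m-1}$ and put $\xi_m=(\xi,\phi_m)$. Let $\mathcal F_p$ be the Fock module with $\phi_0=p+\sigma$ and vacuum $|p\rangle$. Let $M_p\subset\mathcal F_p$ be the $\mathcal W$-submodule generated by $|p\rangle$. Put
$$H=\frac1{2\hbar}\Big(W_0+\sum_{m>0}mJ_{-m}J_m\Big)-\mathrm{const},\qquad H|p\rangle=0,$$
where $W_0=W_{(2)}$. In the Miura realization, this operator, its triangularity and formula (16) below are familiar from the affine Yangian [11,18].

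Define
$$K=\tfrac12e\otimes\tau-A,\qquad X=R_p+K.$$
By (10), the part of $W_0$ quadratic in the nonzero modes is $2\sum_{m>0}(\phi_{-m},(R_p-mA)\phi_m)$. Including the cubic part, and omitting $|p\rangle$, we find
$$\begin{aligned}
H\xi_{-1}&=(X\xi)_{-1},\\
H\xi_{-2}&=2\big((X+K)\xi\big)_{-2}+\textstyle\sum_l(\xi\circ\epsilon_l)_{-1}(\epsilon_l)_{-1},\\
H\xi_{-1}\eta_{-1}&=(X\xi)_{-1}\eta_{-1}+\xi_{-1}(X\eta)_{-1}+\hbar(\xi\circ\eta)_{-2},
\end{aligned}\tag{15}$$
where $\epsilon_l$ is an orthonormal basis of $V$.

The highest weight of $|p\rangle$ consists of the eigenvalues of the zero modes of the $u_j$. It is encoded by the monic polynomial $P$ defined by
$$L\big|_{\phi=(p+\sigma)/z}\;z^{\zeta+N/2-1}=P(\zeta)\,z^{\zeta-N/2-1},\qquad\partial=\partial_z.$$
The part of $P$ of top degree in $(\zeta,p)$ is $\chi_p$. Let $x_1,\dots,x_N$ be the roots of $P$.

**Lemma 4.** *We have*
$$1+\tau\big((\zeta-X)^{-1}e\big)=\frac{P(\zeta+1)}{P(\zeta)}. \tag{16}$$
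*On level one of $M_p$, every eigenvalue of $H$ is some $x_i$. On level two, every eigenvalue is some $x_i+x_j$ or $2x_i+h$, where $h^2=h+\hbar$.*

*Proof.* First take the Miura realization. There $P=\prod(\zeta-p_i-\frac12)$, so every highest weight occurs. The matrix $X$ is upper triangular with diagonal $x_i$, and $X-e\otimes\tau$ is lower triangular with diagonal $x_i-1$. The left side of (16) is $\det(\zeta-X+e\otimes\tau)/\det(\zeta-X)$, which proves (16) in this case.

On level two, give $(c_i)_{-2}$ the degree $2i$ and $(c_i)_{-1}(c_j)_{-1}$ the degree $i+j$. By (15), $H$ is block triangular for this grading. Its diagonal blocks are the numbers $x_i+x_j$ with $i<j$, and the matrices
$$\begin{pmatrix}2x_i+1&\hbar\\1&2x_i\end{pmatrix}.$$
These have the stated eigenvalues.

The Verma module has a basis of ordered monomials in the negative modes $u_{j,-m}$ [19, §5.1]. By the commutation relations, the matrices of $H$ in this basis are polynomial in the highest weight.

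In the Miura realization, $u_{j,-m}$ acts as $(\nabla\bar u_j(p))_{-m}$ up to terms of lower degree in $p$. So for generic $p$ the Verma module and $\mathcal F_p$ coincide on levels one and two. The characteristic polynomials of $H$ on these levels of the Verma module are therefore the ones just computed, for every highest weight.

In any realization, $M_p$ is a quotient of the Verma module. This proves the claims about eigenvalues. Also, $J_1H^mJ_{-1}|p\rangle=\hbar\,\tau(X^me)|p\rangle$ shows that $\tau(X^me)$ depends only on the highest weight. This proves (16). $\Box$

**Lemma 5.** *The operator $A$ has the form (12), with $\rho_a=0$ unless $m_a=2$. Moreover,*
$$\alpha_{ab}=\pm\tfrac12\quad(a\ne b),\qquad\qquad 6k_a^3+\hbar\nu_a=0\quad\text{if } m_a\ge3.$$

*Proof.* Fix a frame and take $p=r\sum p_ic_i$, with the $p_i$ linearly independent over $\mathbb Q$ and $r\to\infty$. Such $(p_i)$ are dense, so any rational identity obtained for them holds identically. By Lemma 3, the numbers $x_j/r$ tend to the $p_i$, with $k_i$ of them tending to $p_i$.

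On levels one and two, $H=rH^0+H^1$ with $H^0$ diagonalizable. Let $\Pi_\lambda$ be the spectral projections of $H^0$. By perturbation theory [20, Ch. II], the spectral projection of $H$ for the eigenvalues near $r\lambda$ is
$$\Pi_\lambda+\frac1r\sum_{\mu\ne\lambda}\frac{\Pi_\lambda H^1\Pi_\mu+\Pi_\mu H^1\Pi_\lambda}{\lambda-\mu}+O(r^{-2}). \tag{17}$$
The coefficient of $1/r$ in the sum of these eigenvalues is $\sum_{\mu\ne\lambda}\operatorname{tr}(\Pi_\lambda H^1\Pi_\mu H^1)/(\lambda-\mu)$.

*Level one.* By Lemma 4, $M_p$ has no eigenvalue near $rp_{ij}$ for $i\neq j$. So the projection (17) with $\lambda=p_{ij}$ annihilates $e_{-1}=J_{-1}$. This gives
$$\sum_l\frac{\Pi_{ij}Ac_l}{p_{ij}-p_l}=0.$$
Separating the independent fractions, we obtain, for every frame, every $i\neq j$ and every $\xi\in V_{ij}$,
$$(A\xi,c_l)=0\quad(l\ne i,j),\qquad (A\xi,c_i-c_j)=0. \tag{18}$$
The first equation shows that $AU_a\perp V_b$ for $b\ne a$. If $m_a=2$, the second shows that $A\eta\perp U_a$ for every non-isotropic $\eta\in U_a$. Hence $(AU_a,U_a)=0$.

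Let $m_a\ge3$, and take indices belonging to $V_a$. Since $c_i-c_j$ is off-diagonal for another frame, (18) gives $(Ac_l,c_i)=(Ac_l,c_j)$ for distinct $i,j,l$. With skew-symmetry, this forces all $(Ac_i,c_j)=0$. As this holds for every frame, $Ae_a\perp V_a$.

For $\xi\in V_{ij}$, the equation $(A\xi,e_a)=0$ and (18) now give $(A\xi,c_l)=0$ for all $l$. So $Ac_l\perp V_a$ for every frame, and $(AV_a,V_a)=0$. This proves (12).

*Level two.* The operator $X$ has exactly one eigenvalue $\lambda_i$ near $rp_i$. The coefficient of $1/r$ in $\lambda_i$ is
$$\Theta_i=\sum_{j\le l,\ (j,l)\ne(i,i)}\frac{\operatorname{tr}(\Pi_{ii}K\Pi_{jl}K)}{p_i-p_{jl}}.$$
If $x$ is a root of $P$ and $x+1$ is not, then $x$ is a pole of (16), hence an eigenvalue of $X$. So all roots of $P$ near $rp_i$ belong to $\{\lambda_i,\lambda_i-1,\dots,\lambda_i-k_i+1\}$.

On level two of $\mathcal F_p$, the eigenspace of $H^0$ for $2p_i$ is spanned by $(c_i)_{-2}$ and $(c_i)_{-1}^2$. These vectors are the limits of the spectral projections of $J_{-2}|p\rangle$ and $J_{-1}^2|p\rangle$. Hence the two-dimensional spectral subspace of $H$ near $2rp_i$ lies in $M_p$.

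By Lemma 4, the sum of its two eigenvalues, minus $4\lambda_i$, lies in a finite set independent of $r$. This difference is holomorphic for large $r$, so it is constant.

We compute its coefficient of $1/r$ from (15). There are three ways of leaving the eigenspace and returning to the same basis vector.

- From $(c_i)_{-2}$, through $4K$ and back. The denominators are $2(p_i-p_{jl})$, so this contributes $8\Theta_i$.
- From $(c_i)_{-1}^2$, through $K$ on one factor and back. This contributes $2\Theta_i$.
- From $(c_i)_{-2}$ to $\frac12\sum(\epsilon_l)_{-1}^2$, summed over an orthonormal basis of $V_{ij}$, and back through the product. The $c_i$-component of each $\epsilon_l\circ\epsilon_l$ is $c_i/(2k_i)$. This contributes $\hbar\nu_{ij}/\big(4k_i(p_i-p_j)\big)$.

Subtracting $4\Theta_i$ gives
$$6\Theta_i+\frac{\hbar}{4k_i}\sum_{j\ne i}\frac{\nu_{ij}}{p_i-p_j}=0. \tag{19}$$
Take the coefficient of $1/(p_i-p_j)$ and use (12). For $c_i\in V_a$ and $c_j\in V_b$ with $a\neq b$, it is $6k_ak_b(\frac14-\alpha_{ab}^2)$. For $c_i,c_j\in V_a$ with $m_a\ge3$, it is $\frac32k_a^2+\hbar\nu_a/(4k_a)$. Both must vanish. $\Box$

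One more operator product fixes the remaining constants.

**Lemma 6.** *The ideals can be numbered so that $\alpha_{ab}=\frac12\operatorname{sgn}(a-b)$. Each $V_a$ has rank at most two, and each $k_a$ is admissible. In rank two, $\rho_a$ satisfies (5) with $d=\dim U_a$.*

*Proof.* In the derivative-free part of $W_{(3)}W$, the single contractions give $4\hbar(E^*\sigma,\phi^2)-6\hbar(E^*\phi,E^*\phi)$. The double contraction gives $2\hbar^2\operatorname{tr}R_\phi^2$. So $\overline{W_{(3)}W}=2\hbar\,Q(\phi,\phi)$, where
$$Q(\xi,\eta)=2(E^*\sigma,\xi\circ\eta)-3(E^*\xi,E^*\eta)+\hbar\operatorname{tr}R_\xi R_\eta. \tag{20}$$
Put $s_a=-\sum_b\alpha_{ab}n_b$. From (12), with $\rho_a=0$ outside rank two, we get
$$\sigma=\sum_a(s_ae_a+\rho_a),\qquad E^*e_b=s_be_b+2\rho_b-n_b\sum_a\alpha_{ab}e_a,\qquad E^*\eta=s_a\eta\quad(\eta\in U_a).$$
Introduce
$$Y_{abc}=\tfrac14+\alpha_{ab}\alpha_{bc}+\alpha_{bc}\alpha_{ca}+\alpha_{ca}\alpha_{ab},\qquad g_a=\sum_{b,c}n_bn_cY_{abc}-\frac{N^2}4.$$
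Note that $g_a=-s_a^2-2\sum_b\alpha_{ab}n_bs_b$. Substitution in (20) yields
$$\begin{aligned}
Q(e_a,e_b)&=3n_an_b\Big(\sum_cn_cY_{abc}-\frac N4\Big)+\delta_{ab}\big(n_ag_a-12(\rho_a,\rho_a)+\hbar\dim V_a\big),\\
Q(\eta,\eta)&=g_a(\eta,\eta)+\hbar\operatorname{tr}R_\eta^2\qquad(\eta\in U_a).
\end{aligned}\tag{21}$$
Since $\alpha_{ab}=\pm\frac12$ for $a\neq b$, we have $Y_{aaa}=\frac14$. We have $Y_{abc}=1$ for a *cyclic* triple, meaning distinct indices with $\alpha_{ab}=\alpha_{bc}=\alpha_{ca}$. In all other cases $Y_{abc}=0$.

In the Miura realization all $n_a=1$ and there are no cyclic triples. There (21) gives
$$Q(\xi,\eta)=\Big(1+\hbar-\frac{N^2}4\Big)(\xi,\eta)-\frac{3N}4\tau(\xi)\tau(\eta). \tag{22}$$
This is a relation between $W_{(3)}W$, $T$ and $J^2$ modulo $F^1$. By $(\ast)$, it holds in every realization.

Comparing (21) and (22) for $a\neq b$ gives $\sum_cn_cY_{abc}=0$. All $n_c$ are positive, so there are no cyclic triples. Hence the relation $\alpha_{ab}=\frac12$ is a total order, which gives the required numbering.

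Now $g_a=(n_a^2-N^2)/4$. Drop the index $a$. Comparing the values of $Q$ on $e_a$ gives
$$m^3k^3+\hbar\dim V_a-12(\rho,\rho)=mk(1+\hbar). \tag{23}$$
If $m\ge2$, take $\eta=c_1-c_2$ in $V_a$. Then $(\eta,\eta)=2k$ and $\operatorname{tr}R_\eta^2=2+(m-2)\nu/2$. Comparing the values of $Q$ on $\eta$ gives
$$\frac{m^2k^3}4+\hbar\Big(1+\frac{(m-2)\nu}4\Big)=k(1+\hbar). \tag{24}$$

Suppose $m\ge3$. Then $\rho=0$ and $\dim V_a=m+m(m-1)\nu/2$. Divide (23) by $m$ and subtract (24) to get $3mk^3+\hbar\nu=0$. Lemma 5 gives $6k^3+\hbar\nu=0$, so $m=2$, a contradiction.

Equation (23) for $m=1$, and equation (24) for $m=2$, both read
$$(k-1)\big(k(k+1)-\hbar\big)=0.$$
So $k$ is admissible. For $m=2$, equation (23) then reduces to (5). $\Box$

By Lemmas 3, 5 and 6, the data of any realization are those of a product of blocks in Lemma 2. By Lemma 1, the two realizations coincide. This proves Theorem 1.

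A block of the second kind uses at least three fields, while two blocks of the first kind with the same total order use two. Counting fields gives the following.

**Corollary.** *If $\hbar\ne k(k+1)$ for all $2\le k\le n+1$, then every realization of the quantized cMKP algebra uses at least $n+1$ fields. Up to a linear change of fields, only Liu's factorization uses exactly $n+1$. If $\hbar=k(k+1)$ with $2\le k\le n+1$, write $n+1=lk+j$ with $0\le j<k$. Then the least number of fields is $l+j$.*

We turn to the reduced Lax operator $\hat{\mathcal L}=\partial^n+v_{n-1}\partial^{n-1}+\dots+v_1\partial$, $n\ge2$. By Theorem 2 of [2], factorizing $\hat{\mathcal L}\partial^{-1}$ relates its second bracket to the operator $-(\delta_{ij}+1)\partial$. Its quantization is therefore $\mathcal W^{-1}_{n-1}$. Our proof covers every $\gamma$ with $\gamma N\ne1$, so we obtain:

**Theorem 2.** *In the sense of Theorem 1, the free field realizations of the quantized reduced algebra are exactly the factorizations $\hat{\mathcal L}=B_q\cdots B_1\partial$ into blocks, with $\sum n_a=n-1$ and*
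$$w_a(z)w_b(0)\sim\hbar\left(\frac{\delta_{ab}}{n_a}+1\right)z^{-2}.$$

*Remark.* Removing the field $J$ gives all weight-preserving free boson realizations of $W_N$, for every $N$ and every central charge other than $N-1$, which corresponds to $\hbar=\infty$. In particular, the list of Lu and Pope [9] is complete when $\hbar\ne k(k+1)$ for $2\le k\le N$. The exclusion of rank three and higher in Lemma 6 extends [12,13] to all $N$ by a single argument. We make no claim about Lax operators with inverse factors, or about realizations that involve fermions or exponentials of free fields.

We finish with the first cases in which exceptional blocks appear.

*Example.* Let $n=2$, so $\mathcal L=\partial^2+v_1\partial+v_0+\partial^{-1}v_{-1}$. For every $\hbar\neq0$, the operator $\partial\mathcal L$ has the realizations
$$(\partial-w_3)(\partial-w_2)(\partial-w_1),\qquad\big((\partial-w_2)^2-t\big)(\partial-w_1),\qquad(\partial-w_2)\big((\partial-w_1)^2-t\big),$$
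with $t$ as in (5) for $k=1$. The only others are $(\partial-w)^3$ at $\hbar=12$, and
$$(\partial-w_2)(\partial-w_1)^2,\qquad(\partial-w_2)^2(\partial-w_1)$$
at $\hbar=6$. For the first of this pair, (8) reads
$$w_a(z)w_b(0)\sim\begin{pmatrix}-3&-6\\-6&0\end{pmatrix}_{ab}z^{-2}.$$
After $J$ is removed, this is the one-boson realization of $W_3$ at central charge $-2$ found in [8].

For $n=3$ and $\hbar=6$, a block of the second kind with $k=2$ also occurs. Expanding $(\partial+b)^2(\partial-b)^2$ and applying Wick's theorem to $2b^2+4b'$ gives
$$\partial\mathcal L=D^4-tD^2-t'D+\tfrac14\,t_{(-1)}t-\tfrac34\,t'',\qquad D=\partial-w.$$
Here $w(z)w(0)\sim-\frac92z^{-2}$, and $t/6$ is a free boson Virasoro field of central charge $-7$.
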